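\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Phat}{\widehat{P}_n}
\newcommand{\Ptil}{\widetilde{P}_n}
\newcommand{\bb}{\bar{\beta}}
\newcommand{\dkl}{d_{\mathrm{KL}}}

\title{A Short Proof of the Rate-Function Bounds on Confidence Interval Width under Without Replacement Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how narrow a level-$(1-\alpha)$ confidence interval (CI) for the mean of $N$ numbers from a finite alphabet can be, when $n$ of them are sampled without replacement (WoR). Shekhar and Ramdas (2026) bounded the width from below by inverse large deviation rate functions, through a reduction to hypothesis testing. We give a self-contained proof of about one page, which conditions on the type of the sample and compares a sum with an integral. It needs weaker hypotheses and removes the factor $1/2$ from their bound. We also shorten the proof of their matching upper bound. The lower bound applies to the worst-case width, and to every upper bound on the width that holds with probability $1-\alpha$. The original statement further asserts that the width itself exceeds the lower bound with probability $1-\alpha$. We show that this clause is false as printed, and prove it under two added hypotheses, neither of which can be dropped.
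\end{abstract}

\section{Introduction}
Let $x_1,\ldots,x_N$ be a fixed population of numbers in $[0,1]$, with
\[
\mu=\frac1N\sum_{i=1}^N x_i \quad\text{and}\quad \sigma^2=\frac1N\sum_{i=1}^N(x_i-\mu)^2 .
\]
We observe a uniform WoR sample $X^n=(X_1,\ldots,X_n)$, where $1\le n<N$. A \emph{method} maps the sample, and possibly an independent random seed, to an interval $C_n\subset[0,1]$ of width $W_n$. Given $\alpha\in(0,1]$, the method is \emph{valid} if $\PP(\mu\in C_n)\ge1-\alpha$ for every population of size $N$. We take $C_n$ to be closed, since closing it preserves both width and validity.

\citet{SR26} asked how small $W_n$ can be when the population lies in a finite alphabet. Their main theorem (Theorem~3.4 there) is a lower bound in terms of the WoR rate function. Their Theorems~3.7 and~3.9 show that a CI built from the same function nearly attains it. Our goal is to prove these results more simply. We treat the lower bound in Theorem~\ref{thm:lower} and the upper bound in Theorem~\ref{thm:upper}. One clause of the original lower bound needs correcting, which we explain in Remark~\ref{rem:original} and carry out in Theorem~\ref{thm:typical}.

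\section{Preliminaries}
Fix an alphabet $\Sigma\subset[0,1]$ with $k$ elements, and put $\beta=n/N$ and $\bb=1-\beta$. We write $\mu_Q$ and $\sigma_Q^2$ for the mean and variance of a distribution $Q$. A population is identified with its empirical distribution $Q$, and $\PP_Q$ denotes sampling from it. The true population is $P$. It is supported on $\Sigma$, and we abbreviate $\PP=\PP_P$, $\mu=\mu_P$ and $\sigma=\sigma_P$.

A \emph{type} is the empirical distribution of a sequence in $\Sigma^n$, and $\Phat$ is the type of $X^n$. For distributions $t$ on $\Sigma$ and $Q$ on $[0,1]$, the WoR rate function is
\[
I(t,\beta,Q)=\dkl(t\,\|\,Q)+\frac{\bb}{\beta}\,\dkl(R\,\|\,Q),\quad\text{where}\quad R=\frac{Q-\beta t}{\bb},
\]
provided that $Q\ge\beta t$. Otherwise it is $+\infty$. The following estimate is the only one needed for the lower bound. We prove it in Appendix~\ref{app:types}.

\begin{lemma}\label{lem:types}
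Let $K=e(n+1)^k$.
\begin{enumerate}
\item[(a)] Let $t$ be a type and $Q$ any distribution on $[0,1]$. If a population $Q'$ contains at least $\lfloor NQ(s)\rfloor$ copies of each $s\in\Sigma$, then $\PP_{Q'}(\Phat=t)\ge K^{-1}e^{-nI(t,\beta,Q)}$.
\item[(b)] For every $u\ge0$, we have $\PP\big(nI(\Phat,\beta,P)\ge u\big)\le Ke^{-u}$.
\end{enumerate}
\end{lemma}

This is a variant of the classical type estimate of \citet[Lemma~2.1.33]{DZ09}. The useful difference is that $Q$ need not be a population: the constant $K$ already pays for rounding $Q$ to one.

\paragraph{Prior Work.}
\citet{H63} showed that his inequalities for independent samples remain valid under WoR sampling. \citet{S74} and \citet{BM15} obtained bounds that improve as $n$ approaches $N$, and \citet{WR24} constructed CIs by betting.

For independent samples, \citet{SR23} bounded the width from below by the larger of two one-sided inverse information projections. \citet{DBJ25} combined the two sides asymptotically under a stability assumption. \citet{M26} prove sharp asymptotic bounds in the moderate and large deviation regimes, again for independent samples.

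The only proof we know of the WoR lower bound is that of \citet{SR26}. It converts the CI into a test between two populations and makes the test type-based by a majority vote. It then constructs a type near $P$, shows that the test accepts $P$ there, and applies the classical type estimate. Each test controls one end of the interval, which costs a factor $1/2$. They leave the removal of this factor open.

We start instead from a principle that is folklore in exact inference for discrete models: a deterministic confidence set cannot omit a parameter value under which the observed outcome has probability greater than $\alpha$. The closest result in spirit is due to \citet{VEK21}. For independent samples, they show that maximizing over a relative entropy ball gives the pointwise smallest upper bound with a prescribed asymptotic error exponent.

\paragraph{Overview of Our Results.}
We replace the question about widths with the following one:
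\begin{quote}
Once the type of the sample is known, which points is a valid CI forced to contain?
\end{quote}
Lemma~\ref{lem:types}(a) answers it for both ends of the interval at once. Applying the answer to the type nearest $P$ gives Theorem~\ref{thm:lower}. No test, majority vote, explicit approximating type or Stirling formula is needed. Lemma~\ref{lem:types}(b) gives the validity of the matching CI. Its width is controlled by one exact formula for $I$, which replaces the data processing and Pinsker inequalities, the cubic Taylor expansion and the Lagrangian calculation of the original proof.

\section{Main Results}
We use the complexity terms of \citet{SR26}.

\begin{definition}\label{def:J}
For a distribution $t$ on $\Sigma$ and $m\in[0,1]$, let
\[
J_+(t,\beta,m)=\inf_{Q:\,\mu_Q\ge m}I(t,\beta,Q),\qquad J_-(t,\beta,m)=\inf_{Q:\,\mu_Q\le m}I(t,\beta,Q),
\]
where $Q$ ranges over distributions on $[0,1]$. For $u>0$, let $B(t,u)=[b_-(t,u),b_+(t,u)]$, where
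\[
b_+(t,u)=\inf\{m: J_+(t,\beta,m)\ge u/n\},\qquad b_-(t,u)=\sup\{m: J_-(t,\beta,m)\ge u/n\},
\]
with $\inf\emptyset=1$ and $\sup\emptyset=0$.
\end{definition}

\begin{remark}\label{rem:ball}
We have $J_+(t,\beta,m)<u/n$ exactly when some $Q$ satisfies $\mu_Q\ge m$ and $nI(t,\beta,Q)<u$, and similarly for $J_-$. So $b_+(t,u)$ and $b_-(t,u)$ are the supremum and infimum of $\{\mu_Q: nI(t,\beta,Q)<u\}$. The proofs use only this description.
\end{remark}

\subsection{Lower Bound for Finite Alphabet}
Let $\Ptil$ be a type minimizing $I(\cdot,\beta,P)$, and set
\begin{gather*}
r_N=(k+1)\log(N+1),\qquad a_N=\log\frac1{2\alpha}-r_N,\\
b^*_\pm=b_\pm(\Ptil,a_N),\qquad w^*=\max\{b^*_+-\mu,\ \mu-b^*_-\}.
\end{gather*}

\begin{theorem}[Width lower bound]\label{thm:lower}
Suppose that $\log(1/(2\alpha))\ge2r_N$. Then $\mu\in[b_-^*,b_+^*]$, and every valid method satisfies
\[
\PP\big(C_n\supset[b^*_-,b^*_+]\big)>\alpha .
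\]
Consequently, if $w$ is the worst-case width over samples from $P$, or any other number with $\PP(W_n\le w)\ge1-\alpha$, then
\begin{equation}\label{eq:lower}
w\ \ge\ b^*_+-b^*_-\ \ge\ w^*\ \ge\ \frac{b^*_+-b^*_-}{2}.
\end{equation}
\end{theorem}

\noindent\emph{Proof outline of Theorem~\ref{thm:lower}.}
Given its type $t$, the sample has the same law under every population. By Lemma~\ref{lem:types}(a), each end of $B(t,a_N)$ is approached or passed by the mean of a population under which $t$ has probability at least $3\alpha$. So, given $t$, the CI falls short of each end with probability at most $1/3$. Finally, the type $\Ptil$ has probability greater than $3\alpha$ under $P$. The full proof is in Appendix~\ref{app:lower}.

\begin{remark}[Relation to the original statement]\label{rem:original}
Theorem~3.4 of \citet{SR26} has the bound $w^*$ and assumes $\log(1/(4\alpha))>3r_N$ and $N>e^{1/(\beta\bb)}$. Our hypothesis is weaker. It holds for large $N$ in their \emph{moderate accuracy} regime, where $r_N=o(\log(1/\alpha))$.

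Their theorem asserts the bound for the worst-case width, and their argument concerns numbers $w$ with $\PP(W_n>w)<\alpha$. Both are covered by~\eqref{eq:lower}. The printed statement also says that $\PP(W_n\ge w^*)\ge1-\alpha$. That clause is false without further assumptions, as Appendix~\ref{app:examples} shows. We prove a corrected version in Section~\ref{sec:typical}.
\end{remark}

\begin{remark}
The proof uses validity only for populations in $\Sigma\cup\{0,1\}$. If validity is assumed only for populations in $\Sigma$, the same proof works with $Q$ restricted to $\Sigma$ in Definition~\ref{def:J}, and with $\min\Sigma$ and $\max\Sigma$ in place of $0$ and $1$. The restriction is then necessary, as $\Sigma=C_n=\{1/2\}$ shows.
\end{remark}

\subsection{Matching CI for Finite Alphabet}
The CI proposed by \citet{SR26} is $B(\Phat,c_N)$, where $c_N=\log(2/\alpha)+2r_N$. The next result contains their Theorems~3.7 and~3.9.

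\begin{theorem}\label{thm:upper}
The event $\{\mu\in B(\Phat,c_N)\}$ has probability at least $1-\alpha$. If $\sigma>0$ and $n/c_N\ge50/(9\bb\sigma^4)$, then on this event
\[
B(\Phat,c_N)\subset B(P,Ac_N),\quad\text{where}\quad A=1+2/\sigma^2 .
\]
\end{theorem}

\noindent\emph{Proof outline of Theorem~\ref{thm:upper}.}
Coverage follows from Lemma~\ref{lem:types}(b). For the inclusion we keep the plan of \citet{SR26}: bound the width of $B(\Phat,c_N)$ crudely, then shift the mean of $P$ by that amount with a linear tilt. Both steps follow from writing $I$ as an average of $\chi^2$-type sums. The full proof is in Appendix~\ref{app:upper}, where Remark~\ref{rem:large} checks that their sample size condition implies ours.

\subsection{Lower Bounds with High Probability}\label{sec:typical}
We now return to the clause $\PP(W_n\ge w^*)\ge1-\alpha$. Call a method \emph{type-based} if $C_n$ is a deterministic function of the empirical distribution of the sample.

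\begin{theorem}\label{thm:typical}
Let $N\to\infty$, with $n$, $\Sigma$, $P$ and $\alpha$ depending on $N$. Put $L=\log(1/\alpha)$, and assume $r_N=o(L)$ and $L=o(n\bb\sigma^2)$. Then $w^*\sim\sigma\sqrt{2\bb L/n}$, and the following hold.
\begin{enumerate}
\item[(a)] Every valid type-based method has $W_n\ge(2-o(1))w^*$ with probability at least $1-\alpha$.
\item[(b)] For fixed $\gamma\in(0,1)$, every valid method has $W_n\ge(2\sqrt\gamma-o(1))w^*$ with probability at least $1-\alpha^{1-\gamma-o(1)}$.
\item[(c)] The interval $B(\Phat,c_N)$ has width $(2+o(1))w^*$ with probability at least $1-\alpha$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:typical}. For large $N$, part (a) gives the printed clause under two added hypotheses: the method is type-based, and $L=o(n\bb\sigma^2)$. Appendix~\ref{app:examples} shows that the clause fails if either one is removed. Part (c) shows that the constant $2$ in (a) is sharp.

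\section{Conclusion}
The rate-function lower bound under WoR sampling follows from one estimate of a hypergeometric probability and the definition of coverage. Conditioning on the type treats both ends of the interval together, so the factor $1/2$ disappears at finite $N$ and without a stability assumption. We have not revisited the duality formula or the general-alphabet CIs of \citet{SR26}. It would be interesting to find an equally direct argument whose error term does not grow with $|\Sigma|$.

\newpage
\appendix

\section{Proof of Theorem~\ref{thm:lower} (Width Lower Bound)}\label{app:lower}
Since $n+1\le N$ and $N\ge2$, we have $Ke^{-r_N}\le eN/(N+1)^2\le2e/9<2/3$.

\begin{description}
\item[Step 1: Any type.]
Given $\Phat=t$, the sample is uniform over the sequences of type $t$, whatever the population. Write $\PP(\cdot\mid t)$ for this law. Let $u>0$, and take any $Q$ with $nI(t,\beta,Q)<u$. Form a population $Q'$ with $\lfloor NQ(s)\rfloor$ copies of each $s\in\Sigma$, and fill the remaining places with ones. This only moves mass to $1$, so $\mu_{Q'}\in[\mu_Q,1]$. Validity at $Q'$ and Lemma~\ref{lem:types}(a) give
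\[
\PP\big(C_n\cap[\mu_Q,1]=\emptyset\mid t\big)\le\frac{\PP_{Q'}(\mu_{Q'}\notin C_n)}{\PP_{Q'}(\Phat=t)}\le K\alpha e^u .
\]
Let $\mu_Q\uparrow b_+(t,u)$. As $C_n$ is closed, it misses $[b_+(t,u),1]$ with conditional probability at most $K\alpha e^u$. Filling with zeros gives the same bound for $[0,b_-(t,u)]$. An interval that meets both sets contains $B(t,u)$, so
\begin{equation}\label{eq:forced}
\PP\big(C_n\not\supset B(t,u)\mid t\big)\le2K\alpha e^u .
\end{equation}
For $u=a_N$, the right side equals $Ke^{-r_N}<2/3$.

\item[Step 2: The nearest type.]
For $u=nI(\Ptil,\beta,P)$, the event in Lemma~\ref{lem:types}(b) is certain. Hence
\begin{equation}\label{eq:nearest}
nI(\Ptil,\beta,P)\le\log K<r_N\le a_N ,
\end{equation}
and so $\mu\in[b^*_-,b^*_+]$. Lemma~\ref{lem:types}(a) with $Q=Q'=P$ now gives $\PP(\Phat=\Ptil)\ge K^{-2}$. By Step~1 and the hypothesis $\alpha\le\frac12e^{-2r_N}$,
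\[
\PP\big(C_n\supset[b^*_-,b^*_+]\big)\ge\frac1{3K^2}\ge\frac34e^{-2r_N}>\alpha .
\]
This event meets every event of probability at least $1-\alpha$, which proves~\eqref{eq:lower}. \qed
\end{description}

\subsection{Proof of Lemma~\ref{lem:types}}\label{app:types}
For real $x,y\ge0$, with $0\log0=0$, let
\[
h(x,y)=\int_0^y\log(1+x/z)\,dz=(x+y)\log(x+y)-x\log x-y\log y .
\]
If $x$ is an integer, then $\log\binom{x+\lfloor y\rfloor}{x}=\sum_{j=1}^{\lfloor y\rfloor}\log(1+x/j)$. The integrand is nonnegative and nonincreasing, so
\begin{equation}\label{eq:sumint}
h(x,y)-h(x,1)\le\log\binom{x+\lfloor y\rfloor}{x}\le h(x,y).
\end{equation}
We may assume $Q\ge\beta t$. Put $n_s=nt(s)$ and $y_s=NQ(s)-n_s\ge0$. On $\Sigma$, the ratios $t/Q$ and $R/Q$ are $n_s/(\beta(n_s+y_s))$ and $y_s/(\bb(n_s+y_s))$. Off $\Sigma$, we have $dR/dQ=1/\bb$. Substituting into the definition of $I$ gives
\begin{equation}\label{eq:Ih}
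nI(t,\beta,Q)=h(n,N-n)-\sum_{s\in\Sigma}h(n_s,y_s).
\end{equation}
By concavity of the logarithm, and since $h(n,1)\le1+\log(n+1)$,
\begin{equation}\label{eq:error}
\sum_{s\in\Sigma}h(n_s,1)\le k\,h(n/k,1)=h(n,k)\le h(n,1)+(k-1)\log(n+1)\le\log K .
\end{equation}
Part (a) follows from \eqref{eq:sumint}--\eqref{eq:error}, because
\[
\PP_{Q'}(\Phat=t)=\binom Nn^{-1}\prod_{s\in\Sigma}\binom{NQ'(s)}{n_s}\ge\binom Nn^{-1}\prod_{s\in\Sigma}\binom{n_s+\lfloor y_s\rfloor}{n_s}\ge K^{-1}e^{-nI(t,\beta,Q)} .
\]
For (b), take $Q=Q'=P$ and use the opposite sides of~\eqref{eq:sumint}. This gives $\PP(\Phat=t)\le e(n+1)e^{-nI(t,\beta,P)}$, and there are at most $(n+1)^{k-1}$ types. \qed

\section{Proof of Theorem~\ref{thm:upper} (Validity and Near-Optimality)}\label{app:upper}
By Lemma~\ref{lem:types}(b), the event
\begin{equation}\label{eq:E}
E=\{nI(\Phat,\beta,P)<c_N\}
\end{equation}
has probability at least $1-Ke^{-c_N}\ge1-\alpha$. On $E$ we have $\mu\in B(\Phat,c_N)$, which proves the first claim.

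Identity~\eqref{eq:Ih} holds for every distribution $t$ on $\Sigma$. It shows that moving the mass of $Q$ outside $\Sigma$ to $1$, or to $0$, does not increase $I$. So finitely supported $Q$ suffice in Remark~\ref{rem:ball}. For these we apply the classical error formula for linear interpolation to the entropy form of $I$ \citep[Remark~A.1]{SR26}. See \citet{NS20} for related integral formulas.

\begin{lemma}\label{lem:chi}
Let $Q=\beta t+\bb R$, where $R$ is a finitely supported distribution. Put
\[
t_z=(1-z)t+zR\quad\text{and}\quad V(z)=\sum_s\frac{(R(s)-t(s))^2}{t_z(s)},
\]
with the sum over the support of $Q$. Then $I(t,\beta,Q)=\frac{\bb}{2}\EE[V(Z)]$, where $Z$ has the triangular density on $(0,1)$ with mode $\bb$.
\end{lemma}

\begin{proof}
The function $F(z)=\sum_st_z(s)\log t_z(s)$ is continuous on $[0,1]$, has $F''=V$ on $(0,1)$, and $F'$ grows at most logarithmically at the ends. Since $Q=t_{\bb}$, integration by parts gives
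\[
\beta I(t,\beta,Q)=\beta F(0)+\bb F(1)-F(\bb)=\int_0^1\min\{\beta z,\bb(1-z)\}V(z)\,dz .
\]
The kernel is a triangle of area $\beta\bb/2$.
\end{proof}

Write $\epsilon_u=\sqrt{2u/(n\bb)}$, so that $nI(t,\beta,Q)<u$ if and only if $\EE[V(Z)]<\epsilon_u^2$. In that case $V(z)<\epsilon_u^2$ for some $z\in(0,1)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\mu_Q-\mu_t|=\bb\,\Big|\sum_s(R(s)-t(s))(s-\mu_{t_z})\Big|\le\bb\epsilon_u\sigma_{t_z}.
\end{equation}
In the other direction, for $|\theta|<1$ the tilt $R(s)=t(s)(1+\theta(s-\mu_t))$ is a distribution, and it satisfies
\begin{equation}\label{eq:tilt}
\mu_Q=\mu_t+\bb\theta\sigma_t^2\quad\text{and}\quad V(z)\le\frac{\theta^2\sigma_t^2}{1-|\theta|z}\quad\text{for all }z\in(0,1).
\end{equation}

\paragraph{Completing the proof.}
Let $\epsilon=\epsilon_{c_N}$. The sample size condition says exactly that $\epsilon\le3\sigma^2/5$. Standard deviations on $[0,1]$ are at most $1/2$, so by~\eqref{eq:CS} the interval $B(\Phat,c_N)$ has width at most $\bb\epsilon$. When it contains $\mu$, it therefore lies in $[\mu-\bb\epsilon,\mu+\bb\epsilon]$.

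Apply~\eqref{eq:tilt} with $t=P$ and $\theta=\pm\epsilon/\sigma^2$, which gives $\mu_Q=\mu\pm\bb\epsilon$. Convexity yields $(1-3z/5)^{-1}\le1+3z/2$ on $[0,1]$, and $\EE[Z]=(1+\bb)/3\le2/3$. Thus $\EE[V(Z)]\le2\epsilon^2/\sigma^2$, that is,
\[
nI(P,\beta,Q)\le2c_N/\sigma^2<Ac_N .
\]
So both points $\mu\pm\bb\epsilon$ belong to $B(P,Ac_N)$. \qed

\begin{remark}[The sample size condition]\label{rem:large}
\citet[Remark~D.4]{SR26} require, for some $\kappa\in(0,\bb)$,
\[
\frac n{c_N}\ge\max\left\{\frac{2\bb}{\kappa^2\sigma^4},\ \frac{2\bb^3C_{\beta,\kappa}^2}{9\sigma^4}\right\}.
\]
They give two expressions for $C_{\beta,\kappa}$, each at least $(\bb-\kappa)^{-2}$. If $\kappa\le3\bb/5$, the first term is at least $50/(9\bb\sigma^4)$. Otherwise $C_{\beta,\kappa}>5/\bb^2$, and the second term is at least that large.
\end{remark}

\section{Proof of Theorem~\ref{thm:typical} (High Probability Bounds)}\label{app:typical}
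\begin{lemma}\label{lem:shape}
For every distribution $t$ on $\Sigma$ and $u>0$,
\[
\bb\epsilon_u(\sigma_t-\epsilon_u)\le|b_\pm(t,u)-\mu_t|\le\bb\epsilon_u(\sigma_t+\epsilon_u).
\]
Moreover, $|\sigma_Q-\sigma_t|\le2\epsilon_u$ whenever $Q$ is finitely supported and $nI(t,\beta,Q)<u$.
\end{lemma}

\begin{proof}
Take such a $Q$, and take $z$ as in~\eqref{eq:CS}. For each $z'\in[0,1]$, we have $\|\sqrt{t_{z'}}-\sqrt{t_z}\|_2^2\le V(z)<\epsilon_u^2$. A finitely supported distribution $S$ has $\sigma_S=\min_{m\in[0,1]}\|(s-m)\sqrt{S(s)}\|_2$. Since $|s-m|\le1$, the triangle inequality gives $|\sigma_{t_{z'}}-\sigma_{t_z}|\le\epsilon_u$. The choices $z'=0$ and $z'=\bb$, together with~\eqref{eq:CS}, prove the upper bound and the last claim.

The lower bound is trivial if $\sigma_t=0$. Otherwise use~\eqref{eq:tilt} with $\theta=\pm\epsilon_u/(\sigma_t+\epsilon_u)$. Then $V\le\epsilon_u^2\sigma_t/(\sigma_t+\epsilon_u)<\epsilon_u^2$, and the mean moves by $\bb\epsilon_u\sigma_t^2/(\sigma_t+\epsilon_u)\ge\bb\epsilon_u(\sigma_t-\epsilon_u)$.
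\end{proof}

\paragraph{Completing the proof.}
Put $\omega=\bb\epsilon_L\sigma=\sigma\sqrt{2\bb L/n}$. The hypotheses give $a_N\sim c_N\sim L$ and $\epsilon_L=o(\sigma)$. By Lemma~\ref{lem:shape}, $\sigma_t\sim\sigma$ uniformly over types with $nI(t,\beta,P)<c_N$. For these types and any fixed $\gamma\ge0$, the same lemma gives, again uniformly,
\begin{equation}\label{eq:half}
|b_\pm(t,u)-\mu_t|=(\sqrt\gamma+o(1))\omega\quad\text{if } u>0 \text{ and } u/L\to\gamma .
\end{equation}
By~\eqref{eq:nearest}, $\Ptil$ is such a type and $\mu\in B(\Ptil,r_N)$. Taking $u=r_N$ shows $\mu-\mu_{\Ptil}=o(\omega)$. Taking $u=a_N$ then shows $w^*\sim\omega$.

On the event $E$ of~\eqref{eq:E}, estimate~\eqref{eq:half} applies to $t=\Phat$. With $u=c_N$, this proves (c). For a type-based method, the probability in~\eqref{eq:forced} is $0$ or $1$. With $u=a_N$ it must be $0$, so $C_n\supset B(\Phat,a_N)$ always, and (a) follows. For any valid method, \eqref{eq:forced} shows that $E\cap\{C_n\supset B(\Phat,\gamma L)\}$ fails with probability at most $\alpha+2K\alpha^{1-\gamma}=\alpha^{1-\gamma-o(1)}$. This proves (b). \qed

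\section{Counterexamples to the Unrestricted Clause}\label{app:examples}
We give two valid methods with $\PP(W_n<w^*)>\alpha$ for arbitrarily large $N$. In both, $\Sigma=\{0,1\}$, $N=2n$ and $r_N=o(\log(1/\alpha))$, so the assumptions of \citet[Theorem~3.4]{SR26} hold.

\paragraph{A method that uses the order of the sample.}
Let $n$ be even, and let $P$ have $n$ zeros and $n$ ones. Call a sequence balanced if it has $n/2$ zeros and $n/2$ ones. For a population with $M_0$ zeros and $M_1$ ones, where $M_0+M_1\le N$, each balanced sequence has probability
\[
\frac{\prod_{0\le i<n/2}(M_0-i)(M_1-i)}{\prod_{0\le i<n}(N-i)} .
\]
By the AM--GM inequality, its largest value $p$ is attained only at $P$. Let $p'<p$ be the largest value over all other populations.

We have $p\le1/\binom n{n/2}$, and by Lemma~\ref{lem:types}(a) the balanced sequences have total probability at least $1/K$ under $P$. So we can choose a set $S$ of balanced sequences, and a level $\alpha\in[\,|S|p',|S|p)$, with $\alpha\sim e^{-\sqrt N}$. Output $\{1/2\}$ on $S$ and $[0,1]$ otherwise. This method always covers at $P$, and elsewhere it errs with probability at most $|S|p'\le\alpha$. Yet $\PP(W_n=0)=|S|p>\alpha$. Here $L=o(n\bb\sigma^2)$, and $w^*>0$ by Theorem~\ref{thm:typical}.

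\paragraph{A type-based method.}
Let $P$ have $M$ ones and $N-M$ zeros, where $M$ is even and $M\sim\sqrt N$. Then $\Ptil=P$. The sample avoids $j\le n$ given items with probability
\[
p_j=\prod_{0\le i<j}\frac{n-i}{N-i}\le2^{-j}.
\]
Take $\alpha=p_{M+1}$, so that $a_N\ge M\log2-r_N$. Output $[0,M/N]$ if the sample is all zeros, and $[0,1]$ otherwise. A population with mean above $M/N$ has at least $M+1$ nonzero items, so the method is valid. Under $P$, its width is $M/N$ with probability $p_M>\alpha$.

Now let $R$ be Bernoulli with mean $1.6M/n$, and let $Q=(P+R)/2$. Then $\mu_Q-\mu=1.1M/N$. For large $N$, Lemma~\ref{lem:chi} gives
\[
nI(P,\tfrac12,Q)\le\frac n4\Big(\frac{1.1M}{n}\Big)^2\Big(\frac{2n}M+1+o(1)\Big)=(0.605+o(1))M<a_N .
\]
Hence $w^*\ge1.1M/N$, and $\PP(W_n<w^*)>\alpha$.

\end{document}
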